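\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand*{\Rset}{\mathbb{R}}
\newcommand*{\Zset}{\mathbb{Z}}
\newcommand*{\Dset}{\mathbb{D}}
\newcommand*{\Vset}{\mathbb{V}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\vect}[1]{\mathbf{#1}}
\newcommand*{\bari}{\bar{\imath}}
\newcommand*{\barj}{\bar{\jmath}}
\newcommand*{\bark}{\bar{k}}
\newcommand*{\barl}{\bar{\ell}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{frontmatter}

\title{Short Proofs of the Exact Join Criteria for Convex Polyhedra
       and Other Numerical Abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

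\begin{abstract}
The join of two convex polyhedra is exact when it equals their union.
Bagnara, Hill and Zaffanella showed that, for closed polyhedra,
inexactness is always witnessed by one constraint and one generator of
the first polyhedron.  We give a short proof of their theorem that makes
no distinction between points and rays, or between redundant and
irredundant constraints.  One further case gives their theorem for not
necessarily closed polyhedra.  We also give short proofs of their criteria
for boxes, bounded difference shapes and rational octagonal shapes, and of
their conjecture on several bounded difference shapes.  Their criterion
for integer octagonal shapes lacks a parity condition: we give a
counterexample and prove the corrected statement.
\end{abstract}

\begin{keyword}
polyhedron, union, exact join, homogenization, numerical abstraction.
\end{keyword}

\end{frontmatter}

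\section{Introduction}

Let $\Dset_n$ be a family of subsets of $\Rset^n$ in which any two members
$D_1$ and $D_2$ have a least upper bound $D_1 \uplus D_2$ under inclusion.
This \emph{join} is called \emph{exact} if it equals $D_1 \cup D_2$.
A program analyzer that stores finite unions of members of $\Dset_n$ can
merge two of them without loss precisely when their join is exact, so it
needs a cheap test for this property.

In~\cite{BFT01}, Bemporad, Fukuda and Torrisi give such tests for two
closed convex polyhedra.  Unions of more than two polytopes are studied
in~\cite{BF05,ET11}, and the merging of difference bound matrices
in~\cite{David05}.  The work closest to ours is that of Bagnara, Hill and
Zaffanella~\cite{BHZ10}.  Its main theorem characterizes exactness for
closed polyhedra given by both constraints and generators, and improves on
the complexity bound of~\cite{BFT01}.  Companion theorems cover not
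necessarily closed (NNC) polyhedra and several restricted families.
We know of no proofs of these theorems other than the original ones.

Our first contribution is a simpler proof of the main theorem
\cite[Theorem~3.2]{BHZ10} and of its NNC version.  The original proof
reduces exactness to convexity of the union and looks for a gap on a
segment joining the two polyhedra.  To obtain an endpoint for that
segment it distinguishes three cases, in one of which the given constraint
must be replaced by a supporting one.  The argument is then carried out
again for NNC polyhedra.  We need no such endpoint: we take a point of the
\emph{second} polyhedron and add a large multiple of the generator.  In
the converse direction we keep the idea, used in~\cite{BHZ10}, of
examining the place where a segment leaves the first polyhedron.  We apply
it to the homogenizing cones, where the join is a sum, so that convexity
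of the union never enters.  Homogenization itself is a textbook
device~\cite{Ziegler95} and is routine in implementations~\cite{BZ17}.

Our second contribution is a uniform treatment of bounded difference and
octagonal shapes.  Assigning variables one at a time, as Dechter, Meiri
and Pearl do~\cite{DMP91}, reduces each criterion to a system in two
unknowns.  This replaces the case analysis of cycles in~\cite{BHZ10}.  It
also settles \cite[Conjecture~5.6]{BHZ10} and shows that
\cite[Theorem~6.8]{BHZ10}, on integer octagonal shapes, needs an extra
condition.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:poly} deals
with polyhedra; the proof of the main theorem is complete at the end of
Section~\ref{sec:closed}.  Sections~\ref{sec:boxes}, \ref{sec:bd}
and~\ref{sec:oct} treat boxes, bounded difference shapes and octagonal
shapes.  Final remarks are in Section~\ref{sec:concl}.

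\section{Preliminaries}
\label{sec:prelim}

We identify $\Rset^n$ with the hyperplane
$H = \{\, \vect{z} \in \Rset^{n+1} \mid z_0 = 1 \,\}$, so that directions
have $z_0 = 0$.  When $z_0 > 0$, we write $[\vect{z}]$ for the point
$\vect{z}/z_0$ of $H$.

\subsection{Constraints and Generators}

A \emph{constraint} is a non-strict or strict inequality
$\sum_i a_i x_i \leq b$ or $\sum_i a_i x_i < b$; an equality counts as two
inequalities.  We use one letter for a constraint and for its linear form
$\beta(\vect{z}) = \sum_{i=1}^n a_i z_i - b z_0$.  An \emph{NNC polyhedron}
is the set $\con(\cC) \subseteq H$ of solutions of a finite constraint
system $\cC$.

A \emph{generator system} $\cG$ is a finite list of \emph{rays}, which are
non-zero directions, and of \emph{points} and \emph{closure points}, which
lie in $H$.  Their non-negative combinations form the set $\cone(\cG)$,
which is topologically closed, like every finitely generated cone.
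The combinations that lie in $H$ and give positive weight to at least one
point form the set $\gen(\cG)$.  It is standard~\cite{BHZ05,Ziegler95}
that the sets $\gen(\cG)$ are exactly the NNC polyhedra and that
\[
  \gen(\cG_1) \uplus \gen(\cG_2) = \gen(\cG_1 \cup \cG_2)
\]
for non-empty operands.  Closed polyhedra are described without strict
constraints or closure points, in which case
$\gen(\cG) = \cone(\cG) \cap H$.  No description is assumed to be minimal.

\subsection{Saturation, Subsumption and Cones}

A vector $\vect{z}$ \emph{saturates} $\beta$ if $\beta(\vect{z}) = 0$.
A polyhedron $\cP \neq \emptyset$ \emph{violates} $\beta$ if one of its
points does.  It \emph{subsumes} the points that lie in $\cP$, the closure
points that lie in its topological closure $\overline{\cP}$, and the rays
$\vect{r}$ such that $\cP + t\vect{r} \subseteq \cP$ for all $t \geq 0$.
We recall, with its proof, the usual link between a polyhedron and its cone.

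\begin{lemma}
\label{lem:cone}
Let $\vect{p} \in \cP = \con(\cC) = \gen(\cG)$ and let $z_0 \geq 0$.
The following are equivalent:
\textup{(a)}~$\vect{z} \in \cone(\cG)$;
\textup{(b)}~$[\vect{p} + t\vect{z}] \in \cP$ for all $t \geq 0$;
\textup{(c)}~$\beta(\vect{z}) \leq 0$ for all $\beta \in \cC$.
\end{lemma}
\begin{proof}
The definition of $\gen$ shows that (a) implies (b).  If (b) holds, the
closed set $\cone(\cG)$ contains $\vect{z} + \vect{p}/t$ for all $t > 0$,
which gives (a).  Finally, (b) and (c) are equivalent because
$\beta([\vect{p} + t\vect{z}])$ has the sign of
$\beta(\vect{p}) + t\beta(\vect{z})$.
\qed
\end{proof}

Hence \emph{$\cP$ subsumes a ray or closure point exactly when it lies in
$\cone(\cG)$}: for rays use (b), and for $\vect{z} \in H$ note that
(b) implies $\vect{z} \in \overline{\cP}$, which implies (c).
Also, \emph{$\cP$ violates every constraint that is positive somewhere on
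$\cone(\cG)$}, since a constraint satisfied by $\cP$ can be added to $\cC$.

\section{Exact Joins of Convex Polyhedra}
\label{sec:poly}

Throughout this section, $\cP_h = \con(\cC_h) = \gen(\cG_h)$ is a
non-empty polyhedron and $K_h = \cone(\cG_h)$, for $h \in \{1,2\}$.
One lemma serves for both the closed and the NNC case.

\begin{lemma}
\label{lem:exit}
Let $\vect{u} \in K_1$ and $\vect{v} \in K_2$, with
$\vect{u} + \vect{v} \notin K_1$.  Then there are $s \in [0,1)$ and a
constraint $\beta \in \cC_1$ violated by $\cP_2$ such that
$\vect{u} + s\vect{v}$ is a non-negative combination of generators in
$\cG_1$ that saturate $\beta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cone}, no constraint of $\cC_1$ is positive at
$\vect{u}$, but some are positive at $\vect{u} + \vect{v}$.  Each of these
is positive at $\vect{v}$, hence violated by $\cP_2$, and vanishes at
$\vect{u} + s\vect{v}$ for one $s \in [0,1)$.  Choose $\beta$ among them
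with the least $s$.  No constraint of $\cC_1$ is positive at
$\vect{u} + s\vect{v}$, so this vector is a non-negative combination of
$\cG_1$.  As $\beta$ vanishes on it and $\beta \leq 0$ on $\cG_1$, every
generator with positive weight saturates $\beta$.
\qed
\end{proof}

\subsection{Exact Joins of Topologically Closed Polyhedra}
\label{sec:closed}

\begin{theorem}[{\cite[Theorem~3.2]{BHZ10}}]
\label{thm:closed}
Let $\cP_1$ and $\cP_2$ be closed.  Their join is inexact if and only if
some generator $\vect{g}$ in $\cG_1$ that is not subsumed by $\cP_2$
saturates some constraint $\beta \in \cC_1$ that is violated by $\cP_2$.
\end{theorem}
\begin{proof}
Here $\cP_h = K_h \cap H$, the join is $(K_1 + K_2) \cap H$, and $\cP_2$
subsumes $\vect{g}$ exactly when $\vect{g} \in K_2$.

Given such $\vect{g}$ and $\beta$, take $\vect{q} \in \cP_2$ violating
$\beta$.  Since $\vect{g} \notin K_2$, Lemma~\ref{lem:cone} gives
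$t \geq 0$ with $[\vect{q} + t\vect{g}] \notin \cP_2$.  This point lies in
the join, and it is outside $\cP_1$ because
$\beta(\vect{q} + t\vect{g}) = \beta(\vect{q})$.

If there are no such $\vect{g}$ and $\beta$, let $\vect{u} + \vect{v}$ be
a point of the join outside $\cP_1$, with $\vect{u} \in K_1$ and
$\vect{v} \in K_2$.  The generators supplied by Lemma~\ref{lem:exit} must
all lie in $K_2$.  Hence so do $\vect{u} + s\vect{v}$ and
$(\vect{u} + s\vect{v}) + (1-s)\vect{v} = \vect{u} + \vect{v}$, which is
therefore a point of $\cP_2$.
\qed
\end{proof}

\begin{example}
In the plane, let $\cP_1$ be the half-line $x_1 \geq 0$, $x_2 = 0$, whose
description includes the redundant constraint $\beta = (x_2 \leq 1)$.
Let $\cP_2$ consist of the point $\vect{q} = (0,2)$.  The ray
$\vect{g} = (1,0)$ saturates $\beta$, although no point of $\cP_1$ does;
this is the case in which \cite{BHZ10} changes the constraint.  The proof
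above directly gives the point $\vect{q} + \vect{g} = (1,2)$ of the join,
which is on no segment from $\cP_1$ to $\cP_2$.
\end{example}

\subsection{Exact Joins of Not Necessarily Closed Polyhedra}

Strict constraints add one possibility: a point may lie in $K_1$ without
lying in $\cP_1$.

\begin{theorem}[{\cite[Theorem~3.6]{BHZ10}}]
\label{thm:nnc}
The join of the NNC polyhedra $\cP_1$ and $\cP_2$ is inexact if and only
if, for some choice of $\{i,j\} = \{1,2\}$, there are a constraint
$\beta \in \cC_i$ violated by $\cP_j$ and a generator $\vect{g}$ in
$\cG_i$ saturating $\beta$ that meet at least one of these conditions:
\begin{itemize}
\item[\textup{(1)}]
$\vect{g}$ is a ray or closure point, and $\cP_j$ does not subsume it;
\item[\textup{(2)}]
$\vect{g}$ is a point outside $\overline{\cP_j}$, and $\beta$ is non-strict;
\item[\textup{(3)}]
$\beta$ is strict, and a point of
$(\cP_1 \uplus \cP_2) \setminus \cP_j$ saturates it.
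\end{itemize}
\end{theorem}
\begin{proof}
A point of $\cP_i$ saturates no strict constraint of $\cC_i$, so
``(1) or (2)'' just says that $\vect{g} \notin K_j$.  In that case take
$\vect{q} \in \cP_j$ violating $\beta$; as before, some
$[\vect{q} + t\vect{g}]$ is in the join and in neither polyhedron.  In
case (3), the point mentioned there has the same property.

Conversely, assume that there are no such $\beta$ and $\vect{g}$, and let
$\vect{x}$ be in the join.  It gives positive weight to a point of $\cG_1$
or $\cG_2$; by symmetry, say of $\cG_2$.  Then
$\vect{x} = \vect{u} + \vect{v}$ with $\vect{u} \in K_1$, $v_0 > 0$ and
$[\vect{v}] \in \cP_2$.  Let $\vect{x} \notin \cP_1$; we show that
$\vect{x} \in \cP_2$.

If $\vect{x} \notin K_1$, Lemma~\ref{lem:exit} again gives
$\vect{u} + s\vect{v} \in K_2$ with $s < 1$, and
$\vect{x} = (1-s)\vect{v} + (\vect{u} + s\vect{v})$ is in $\cP_2$ by
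Lemma~\ref{lem:cone}(b) applied at $[\vect{v}]$.
If $\vect{x} \in K_1$, then $\vect{x}$ saturates a strict
$\beta \in \cC_1$, and hence so does some generator in $\cG_1$.  As
$\beta(\vect{v}) = -\beta(\vect{u}) \geq 0$, the point $[\vect{v}]$
violates $\beta$.  Since (3) fails, $\vect{x} \in \cP_2$.
\qed
\end{proof}

\section{Exact Joins of Boxes and Other Cartesian Products}
\label{sec:boxes}

A box is a product of $n$ intervals, and boxes are joined factor by
factor.  Any other one-dimensional abstraction may be used in place of
intervals.  A join with an empty operand is trivially exact.

\begin{theorem}[{\cite[Theorem~4.1]{BHZ10}}]
The join of non-empty boxes $\prod_i A_i$ and $\prod_i B_i$ is inexact if
and only if \textup{(1)}~some $A_i \uplus B_i$ is inexact, or
\textup{(2)}~$A_i \nsubseteq B_i$ and $B_j \nsubseteq A_j$ for some
$i \neq j$.
\end{theorem}
\begin{proof}
Inexactness means that some $\vect{p} \in \prod_i (A_i \uplus B_i)$ has
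$p_i \notin B_i$ and $p_j \notin A_j$ for some $i$ and $j$.  With $i = j$
this is (1).  With $i \neq j$ the two coordinates are chosen
independently, so it says that $A_i \uplus B_i \neq B_i$ and
$A_j \uplus B_j \neq A_j$, which is (2).
\qed
\end{proof}

\section{Exact Joins of Bounded Difference Shapes}
\label{sec:bd}

\subsection{Graphs and Compatible Bounds}

In the \emph{rational} case, finite weights are rational and variables
range over $\Vset = \Rset$; in the \emph{integer} case, finite weights are
integers and $\Vset = \Zset$.  A \emph{graph} $G = (\cN, w)$ gives each
ordered pair of nodes a weight, finite or $+\infty$; the pairs of finite
weight are its \emph{arcs}.  A \emph{solution} is a vector
$\vect{p} \in \Vset^\cN$ with $p_r - p_s \leq w(r,s)$ for all $r,s$.  The
graph is \emph{closed} if $w(r,r) = 0$ and $w(r,s) \leq w(r,u) + w(u,s)$
for all $r,s,u$.  For $\cN = \{0, \ldots, n\}$, the solutions with
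$p_0 = 0$ form a \emph{bounded difference (BD) shape}.  We may ignore the
condition $p_0 = 0$, since adding a constant to all coordinates changes no
difference.

Let $G_h = (\cN, w_h)$ be closed graphs of non-empty BD shapes $S_h$, and
let $R_h$ be any subgraph of $G_h$ that still defines $S_h$.  The join of
the $S_h$ is defined by the closed graph $G = (\cN, w)$, where
$w = \max_h w_h$~\cite{BHZ09}.

Call a finite set of bounds with constants in $\Vset$ \emph{compatible} if
$\lambda - \mu \leq w(r,s)$ whenever it contains both $p_r \geq \lambda$
and $p_s \leq \mu$.  The next lemma is a form of the decomposability
theorem of~\cite{DMP91}.

\begin{lemma}
\label{lem:bounds}
A finite set of bounds is met by a solution of the closed graph $G$ if and
only if it is compatible.
\end{lemma}
\begin{proof}
Necessity is clear.  For sufficiency, fix a node $u$.  For any bounds
$p_r \geq \lambda$ and $p_s \leq \mu$ in the set, compatibility and
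closure give $\lambda - w(r,u) \leq \mu + w(u,s)$.  Choose $c \in \Vset$
between all the left sides and all the right sides.  Adding the bounds
$c \leq p_u \leq c$ preserves compatibility.  Once every node has been
treated, compatibility says that the chosen values form a solution and
meet the original bounds.
\qed
\end{proof}

\subsection{Exact Joins of Rational and Integer BD Shapes}

\begin{theorem}[{\cite[Theorems~5.2 and~5.4]{BHZ10}}]
\label{thm:bd}
The join of the rational BD shapes $S_1$ and $S_2$ is inexact if and only
if some arcs $(i,j)$ of $R_1$ and $(k,\ell)$ of $R_2$ satisfy
$w_1(i,j) < w_2(i,j)$, $w_2(k,\ell) < w_1(k,\ell)$ and
\[
  w_1(i,j) + w_2(k,\ell) < w(i,\ell) + w(k,j).
\]
For integer BD shapes the criterion is the same, except that the displayed
inequality must hold with a gap of at least $2$.
\end{theorem}
\begin{proof}
The join is inexact exactly when, for some arcs $(i,j)$ of $R_1$ and
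$(k,\ell)$ of $R_2$ and some $a > w_1(i,j)$ and $b > w_2(k,\ell)$ in
$\Vset$, it has a point with $p_i - p_j \geq a$ and $p_k - p_\ell \geq b$.
Equivalently, for some $x, y \in \Vset$ it has a point with
\begin{equation}
\label{eq:bounds}
  p_i \geq x + a, \qquad p_j \leq x, \qquad
  p_k \geq y + b, \qquad p_\ell \leq y.
\end{equation}
By Lemma~\ref{lem:bounds}, this means that $a \leq w(i,j)$,
$b \leq w(k,\ell)$ and $b - w(k,j) \leq x - y \leq w(i,\ell) - a$.
The last condition can be met exactly when
$a + b \leq w(i,\ell) + w(k,j)$.  It remains to let $a$ and $b$ exceed
$w_1(i,j)$ and $w_2(k,\ell)$ by a sufficiently small amount in the
rational case, and by $1$ in the integer case.
\qed
\end{proof}

\subsection{Generalizing to $m$ BD Shapes}

For three rational shapes, the following is \cite[Conjecture~5.6]{BHZ10}.

\begin{theorem}
The join of the rational BD shapes $S_1, \ldots, S_m$ is inexact if and
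only if one can choose an arc $(i_h, j_h)$ in each $R_h$ so that every
sequence $h_1, \ldots, h_c$ of $c \geq 1$ distinct indices, with
$h_{c+1} = h_1$, satisfies
\[
  \sum_{t=1}^c w_{h_t}(i_{h_t}, j_{h_t})
    < \sum_{t=1}^c w(i_{h_t}, j_{h_{t+1}}).
\]
For integer BD shapes the gap must be at least $c$.
\end{theorem}
\begin{proof}
Replace \eqref{eq:bounds} by the bounds $p_{i_h} \geq x_h + a_h$ and
$p_{j_h} \leq x_h$, where $a_h > w_h(i_h, j_h)$.  They are compatible
exactly when $x_h - x_{h'} \leq w(i_h, j_{h'}) - a_h$ for all $h$ and
$h'$.  A system of difference constraints with constants in $\Vset$ is
solvable in $\Vset$ exactly when no simple cycle, loops included, has
negative weight~\cite{DMP91}.  Now choose the $a_h$ as in the previous
proof.
\qed
\end{proof}

\section{Exact Joins of Octagonal Shapes}
\label{sec:oct}

\subsection{Octagonal Graphs and Compatible Bounds}

There are now $2n$ nodes, arranged in pairs $r, \bar r$ that stand for a
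variable and its negative, and graphs are \emph{coherent}:
$w(r,s) = w(\bar s, \bar r)$.  The \emph{octagonal shape} of a graph
consists of its solutions with $p_{\bar r} = -p_r$ for all $r$.  A closed
coherent graph is \emph{strongly closed} if
\begin{equation}
\label{eq:strong}
  2w(r,s) \leq w(r, \bar r) + w(\bar s, s) \qquad \text{for all $r,s$.}
\end{equation}
It is \emph{tightly closed} if, in addition, its finite weights are
integers and every finite $w(r, \bar r)$ is even.

Let $S_1$ and $S_2$ be non-empty octagonal shapes whose graphs
$G_h = (\cN, w_h)$ are strongly closed in the rational case and tightly
closed in the integer case.  Let $R_h$ be any subgraph of $G_h$ defining
$S_h$.  The join is defined by $G = (\cN, w)$ with $w = \max(w_1, w_2)$,
which is again strongly or tightly closed~\cite{BHZ09,Mine06}.

The bounds $p_r \geq \lambda$ and $p_{\bar r} \leq -\lambda$ are
\emph{mirror images} of each other.  Assigning variables one at a time is
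also a known technique for octagonal constraints~\cite{LM05}; we need it
in the following form.

\begin{lemma}
\label{lem:oct-bounds}
A finite set of bounds that contains the mirror image of each of its
members is met by a point of $S_1 \uplus S_2$ if and only if it is
compatible.
\end{lemma}
\begin{proof}
Proceed as for Lemma~\ref{lem:bounds}, fixing $p_u = c$ and
$p_{\bar u} = -c$ together.  By coherence, the only new requirement is
$-w(\bar u, u)/2 \leq c \leq w(u, \bar u)/2$.  These two limits are
infinite or in $\Vset$, and closure puts them in the right order.  They
also respect the old limits $\lambda - w(r,u)$ and $\mu + w(u,s)$.
Indeed, each bound is compatible with its mirror image, so closure and
coherence give
\[
  2\lambda \leq w(r, \bar r) \leq 2w(r,u) + w(u, \bar u), \quad
  -2\mu \leq w(\bar s, s) \leq 2w(u,s) + w(\bar u, u).
\]
Hence a suitable $c \in \Vset$ exists.
\qed
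\end{proof}

\subsection{Exact Joins of Rational Octagonal Shapes}

For nodes $i,j,k,\ell$ and numbers $a,b$, consider the inequalities
\begin{equation}
\label{eq:eight}
\begin{aligned}
  a &\leq w(i,j),
    & 2a + b &\leq w(i,\ell) + w(i,\bark) + w(\barj,j), \\
  b &\leq w(k,\ell),
    & 2a + b &\leq w(k,j) + w(\barj,\ell) + w(i,\bari), \\
  a + b &\leq w(i,\ell) + w(k,j),
    & a + 2b &\leq w(i,\ell) + w(\barj,\ell) + w(k,\bark), \\
  a + b &\leq w(i,\bark) + w(\barj,\ell),
    & a + 2b &\leq w(k,j) + w(i,\bark) + w(\barl,\ell).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem~6.3]{BHZ10}}]
\label{thm:oct}
The join of the rational octagonal shapes $S_1$ and $S_2$ is inexact if
and only if, for some arcs $(i,j)$ of $R_1$ and $(k,\ell)$ of $R_2$, all
of \eqref{eq:eight} hold strictly with $a = w_1(i,j)$ and
$b = w_2(k,\ell)$.
\end{theorem}
\begin{proof}
As for Theorem~\ref{thm:bd}, it suffices to show, for arbitrary $a$ and
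$b$, that \eqref{eq:eight} holds exactly when the join meets the bounds
\eqref{eq:bounds} for some $x$ and $y$.  Add the mirror images of these
bounds and apply Lemma~\ref{lem:oct-bounds}.  Compatibility says that
$a \leq w(i,j)$, that $b \leq w(k,\ell)$, and that $(x,y)$ lies in the
plane region $\Pi$ given by four axial and four diagonal inequalities:
\[
\begin{aligned}
  2x &\leq w(i,\bari) - 2a,        & -2x &\leq w(\barj,j), \\
  2y &\leq w(k,\bark) - 2b,        & -2y &\leq w(\barl,\ell), \\
  x - y &\leq w(i,\ell) - a,       & y - x &\leq w(k,j) - b, \\
  x + y &\leq w(i,\bark) - a - b,  & \qquad -x - y &\leq w(\barj,\ell).
\end{aligned}
\]
By Helly's theorem and Farkas' lemma, $\Pi$ is empty exactly when a
positive combination of at most three of these has left side $0$ and a
negative right side.  The normals point in the eight compass directions.
So the left sides can cancel only for two opposite normals, or for two
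perpendicular normals and the reverse of their bisector.

The two opposite diagonal pairs give the bounds on $a + b$ in
\eqref{eq:eight}.  The four triples with two diagonal normals give its
right column.  The other combinations add nothing, by \eqref{eq:strong}.
Namely, the opposite axial pairs give consequences of $a \leq w(i,j)$ and
$b \leq w(k,\ell)$; and the average of two perpendicular axial
inequalities is implied by the diagonal inequality with the same left
side, so the remaining triples reduce to the diagonal pairs.
\qed
\end{proof}

\subsection{Exact Joins of Integer Octagonal Shapes}

Let $\epsilon_{rs}$ be $2$ if $s = \bar r$, and $1$ otherwise.

\begin{theorem}
\label{thm:int-oct}
The join of the integer octagonal shapes $S_1$ and $S_2$ is inexact if and
only if there are arcs $(i,j)$ of $R_1$ and $(k,\ell)$ of $R_2$ such that,
with $a = w_1(i,j) + \epsilon_{ij}$ and
$b = w_2(k,\ell) + \epsilon_{k\ell}$:
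\begin{itemize}
\item[\textup{(1)}]
all of \eqref{eq:eight} hold; and
\item[\textup{(2)}]
if both bounds on $a + b$ in \eqref{eq:eight} hold with equality, then
$w(i,\ell) - w(\barj,\ell) - a$ is even.
\end{itemize}
\end{theorem}
\begin{proof}
An integer point violates the two arcs exactly when $p_i - p_j \geq a$ and
$p_k - p_\ell \geq b$, because $p_r - p_{\bar r}$ and the finite weights
$w_h(r, \bar r)$ are even.  By Lemma~\ref{lem:oct-bounds} and the previous
proof, the join has such a point exactly when (1) holds and the region
$\Pi$, which is then non-empty, contains an integer point.

Assume (1).  The region $\Pi$ is given by integer bounds on $x$, $y$,
$x - y$ and $x + y$.  The lines on which one of these forms is an integer
cut the plane into triangles, and $\Pi$ is a union of closed faces of this
tiling.  So $\Pi$ contains a vertex, which is an integer point or the
center of a unit square.  In the second case the four corners of the
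square satisfy the axial inequalities, and moving to a corner changes just
one of $x - y$ and $x + y$, by $\pm 1$.  Hence $\Pi$ contains a corner
unless the diagonal inequalities fix both $x - y$ and $x + y$.  They do so
exactly when both bounds on $a + b$ are equalities.  Then $\Pi$ is a
single point, with $2x = w(i,\ell) - w(\barj,\ell) - a$, and this point is
integral exactly when that number is even.
\qed
\end{proof}

Up to coherence, \cite[Theorem~6.8]{BHZ10} is this statement without
condition~(2).  That condition cannot be dropped.

\begin{example}
Let
$J = \{\, \vect{x} \in \Zset^4 \mid \max(x_1,x_2) \leq \min(x_3,x_4) \,\}$,
a shape given by four difference constraints, and let
\[
  S_1 = \{\, \vect{x} \in J \mid x_1 + x_2 \leq 0 \,\}, \qquad
  S_2 = \{\, \vect{x} \in J \mid -x_3 - x_4 \leq -2 \,\}.
\]
A point of $J \setminus S_1$ has $\max(x_1,x_2) \geq 1$, so it lies in
$S_2$.  Thus $S_1 \cup S_2 = J$ and the join is exact.
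Take $R_h = G_h$, and let $(i,j)$ and $(k,\ell)$ be the arcs of the two
displayed constraints.  These are saturated by $(0,0,0,0) \in S_1$ and
$(1,1,1,1) \in S_2$, so $a = 1$ and $b = -1$.  The midpoint of these two
points is a real solution of $G$ with $p_i - p_j = a$ and
$p_k - p_\ell = b$.  By the proof of Theorem~\ref{thm:oct}, all of
\eqref{eq:eight} hold, so condition~(1) alone would declare the join
inexact.
\end{example}

\section{Conclusion and Future Work}
\label{sec:concl}

The criteria for closed and NNC polyhedra rest on two observations.
Adding a saturating generator does not change the value of a constraint,
and a segment leaves a cone through a face spanned by saturating
generators.  The criteria for BD and octagonal shapes express the
solvability of a system with one unknown for each operand.  The parity
test of Theorem~\ref{thm:int-oct} takes a constant number of operations
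for each pair of arcs, so all the complexity bounds of~\cite{BHZ10} stand.

For $m$ octagonal shapes, Lemma~\ref{lem:oct-bounds} leads in the same way
to an octagonal system in $m$ unknowns for each choice of arcs.  It would
be useful to know how far the search over these choices can be pruned in
practice.

\begin{thebibliography}{99}

\bibitem{BHZ05}
R.~Bagnara, P.~M. Hill, E.~Zaffanella,
Not necessarily closed convex polyhedra and the double description method,
Formal Aspects of Computing 17 (2005) 222--257.

\bibitem{BHZ09}
R.~Bagnara, P.~M. Hill, E.~Zaffanella,
Weakly-relational shapes for numeric abstractions: improved algorithms and
proofs of correctness,
Formal Methods in System Design 35 (2009) 279--323.

\bibitem{BHZ10}
R.~Bagnara, P.~M. Hill, E.~Zaffanella,
Exact join detection for convex polyhedra and other numerical abstractions,
Computational Geometry 43 (2010) 453--473.
Statements are quoted and numbered as in arXiv:0904.1783.

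\bibitem{BF05}
I.~B\'ar\'any, K.~Fukuda,
A case when the union of polytopes is convex,
Linear Algebra and its Applications 397 (2005) 381--388.

\bibitem{BZ17}
A.~Becchi, E.~Zaffanella,
A conversion procedure for NNC polyhedra, arXiv:1711.09593 (2017).

\bibitem{BFT01}
A.~Bemporad, K.~Fukuda, F.~D. Torrisi,
Convexity recognition of the union of polyhedra,
Computational Geometry 18 (2001) 141--154.

\bibitem{David05}
A.~David, Merging DBMs efficiently,
in: 17th Nordic Workshop on Programming Theory, 2005, pp.~54--56.

\bibitem{DMP91}
R.~Dechter, I.~Meiri, J.~Pearl, Temporal constraint networks,
Artificial Intelligence 49 (1991) 61--95.

\bibitem{ET11}
K.~Elbassioni, H.~R. Tiwary, On a cone covering problem,
Computational Geometry 44 (2011) 129--134.

\bibitem{LM05}
S.~K. Lahiri, M.~Musuvathi,
An efficient decision procedure for UTVPI constraints,
in: Frontiers of Combining Systems, LNCS 3717, Springer, 2005,
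pp.~168--183.

\bibitem{Mine06}
A.~Min\'e, The octagon abstract domain,
Higher-Order and Symbolic Computation 19 (2006) 31--100.

\bibitem{Ziegler95}
G.~M. Ziegler, Lectures on Polytopes, Springer, 1995.

\end{thebibliography}

\end{document}
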